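# Identification via the Broadcast Channel with Any Number of Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The identification (ID) capacity region of the discrete memoryless broadcast channel (BC) is determined, under the average-error criterion, for any number of receivers. Previously it was known in general only for two receivers, whose rates do not compete once the input distribution is fixed. The region is a regularized Marton-type region in which each ID rate is the rate of an entire codebook, binning included. From three receivers on, the rates do compete. For channels whose marginals have distinct rows, we find exactly when every receiver can still do as well as it would alone. For the erasure BC with any number of receivers, we obtain a single-letter capacity region. For general channels, we show that membership in the capacity region is undecidable. The converse rests on a new structure theorem for the output distributions of a memoryless channel.

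## 1 Introduction

In identification via channels [2], the receiver is handed a candidate message and must decide whether it was sent. With a stochastic encoder, about $\exp(e^{nC})$ messages can be identified in $n$ uses of a discrete memoryless channel (DMC) of Shannon capacity $C$, and no more [2, 11]. ID rates are therefore measured by $n^{-1}\log\log$ of the number of messages.

Bracher and Lapidoth [8] studied this problem on a BC with marginal channels $W_1,\dots,W_K$. Each receiver has its own message, and its error probabilities are averaged over the messages of the others. For $K=2$ they proved that the capacity region is

$$\mathcal R_{\rm ob}=\{\mathbf R\ge 0:\ \text{for some PMF } P,\ R_k\le I(P,W_k)\text{ for all }k\}.\tag{1}$$

Thus, once $P$ is chosen, neither receiver is hurt by the other. For $K=3$ they showed that (1) is an outer bound. They obtained an inner bound by adding the constraints $R_k\le\sum_{l\ne k}I(P,W_l)$, and they gave a channel on which these constraints are superfluous. Whether (1) is always the capacity region was left open. The two-receiver theorem has since been extended to compound, Gaussian and classical-quantum channels [18, 19], and [18] lists the case of more receivers as an open problem. We know of no earlier outer bound that improves on (1).

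This paper determines the capacity region for every $K$ and every BC (Theorem 8). It is the regularization of the set of rates satisfying

$$R_k\le I(U_k;Y_k)\quad\text{for all }k,\qquad \sum_{k\in T}H(U_k|Y_k)\le H(U_T)\quad\text{for all sets } T \text{ of receivers}.$$

In Marton's transmission scheme [14], Receiver $k$ has a codebook of rate $I(U_k;Y_k)$, part of which is spent on binning. In identification the whole codebook rate counts, provided that the binning is feasible.

We draw three conclusions from this formula.

1. The bound (1) is not tight. If no marginal channel has two equal rows, then a maximal point of (1) lies in the capacity region if, and only if, $(K-1)\max_kR_k\le\sum_kR_k$ (Theorem 12).
2. For the erasure BC with any number of receivers, the region is an explicit polytope (Theorem 13). For example, let three receivers see the input bit with probabilities $\frac14,\frac14,1$. The region, in bits, is then given by $R_1,R_2\le\frac14$, $R_3\le1$, and $3R_1+3R_2+R_3\le2$. It lies strictly between the two bounds of [8].
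3. No algorithm decides whether a given rate-tuple lies in the ID capacity region of a given BC (Theorem 15). The general formula therefore cannot be replaced by a decidable one.

In our coding scheme each ID message carries a key. The keys serve to establish common randomness between the sender and each receiver, and identification is completed by a short tag, as in [3].

The converse must show that every ID code generates common randomness of this kind. The classical converse [11] approximates an output distribution by sampling channel inputs and then counts the possible samples. This only gives (1). To do better one would sample an auxiliary variable. But its alphabet, and the channel it sees, depend on the code and may be far too complex to count. Bracher and Lapidoth [8, Section 4] pointed out this obstacle when discussing an argument of Ahlswede [1].

We overcome it with a structure theorem (Theorem 2). Every output distribution of a DMC is approximately a mixture of distributions from one small family, and the label of the mixture is nearly common to the input and the output. The theorem is in the spirit of Austin's decomposition of measures into concentrated pieces [5]. That paper also raises the question of how such pieces relate to Lipschitz images of product measures. The individual techniques that we borrow are credited where they are used.

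After some notation and standard bounds, Section 2 presents the structure theorem and its consequence for single-user ID codes. Section 3 establishes the capacity region, Section 4 evaluates it, and Section 5 summarizes. The appendices prove the two propositions behind the structure theorem.

### 1.1 Notation and Terminology

Channel alphabets are finite, and sequences are in boldface. Logarithms are natural, except that Sections 4.2 and 4.3 measure rates and entropies in bits. We write $[K]=\{1,\dots,K\}$, $U_T=(U_k)_{k\in T}$, and $U^k=U_{[k]}$. The letter $T$ always denotes a nonempty subset of $[K]$. The information density is denoted by $\imath(V;Y)$.

The Total-Variation distance is $d$, and $d(P,\mathcal F)=\min_{F\in\mathcal F}d(P,F)$. For PMFs on sequences, $\bar d$ is the least expected fraction of differing letters over all couplings.

### 1.2 Some Useful Bounds

**Proposition 1.**

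(a) *(Hoeffding)* If $S_i\in[0,a_i]$ are independent and $t>0$, then $\Pr[\sum_i(S_i-\mathbb ES_i)\ge t]\le\exp(-2t^2/\sum_i a_i^2)$.

(b) *(Soft covering [10])* If $V_1,\dots,V_L$ are independent copies of $V$, then for every real $a$,
$$\mathbb E\,d\Big(P_Y,\frac1L\sum_lP_{Y|V=V_l}\Big)\le\Pr[\imath(V;Y)>a]+\frac12\sqrt{e^a/L}.$$

(c) *(Marton [15])* If $\pi$ is a product PMF on $n$ letters, then $\bar d(\nu,\pi)\le\sqrt{D(\nu\|\pi)/2n}$.

(d) *(Random binning [20, 23])* Let $(\mathbf U_1,\dots,\mathbf U_K,\mathbf Y)$ be IID of length $n$. Bin each $\mathbf U_k$ independently and uniformly into $\lceil e^{n\rho_k}\rceil$ bins.

- If $\sum_{k\in T}\rho_k<H(U_T)$ for all $T$, then the expected Total-Variation distance between the joint law of the bin indices and the uniform law tends to zero.
- If $\sum_{k\in T}\rho_k>H(U_T|U_{T^c},Y)$ for all $T$, then the sequences can be recovered from the indices and $\mathbf Y$ with vanishing error probability.

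## 2 The Output Distributions of the DMC

Throughout this section $W$ is a DMC from $\mathcal X$ to $\mathcal Y$.

**Theorem 2.** For every $\eta>0$ and all large $n$, there is a family $\mathcal F$ of at most $\exp(e^{\eta n})$ PMFs on $\mathcal Y^n$ with the following property. For every PMF $Q$ on $\mathcal X^n$ there is a finite-valued $V$, jointly distributed with $(\mathbf X,\mathbf Y)\sim Q\times W^n$, such that

$$I(V;\mathbf X|\mathbf Y)+I(V;\mathbf Y|\mathbf X)\le\eta n,\qquad \mathbb E\,d(P_{\mathbf Y|V},\mathcal F)\le\eta.$$

The proof has two ingredients. The first gives an approximation in the weak distance $\bar d$.

**Proposition 3.** Let $\mathcal A$ be a finite alphabet with $|\mathcal A|\ge2$, and let $\delta>0$. There is a constant $c_0$ and, for all large $n$, a family $\mathcal G$ of at most $\exp(n^{c_0})$ PMFs on $\mathcal A^n$ with the following property. Suppose the letters of $\mathbf A\in\mathcal A^n$ are conditionally independent given a finite-valued $\mathbf X$. Then there is a $\mathcal G$-valued $G$ such that $\mathbf X-\mathbf A-G$ is a Markov chain and

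$$I(G;\mathbf A|\mathbf X)\le\delta n,\qquad \mathbb E\,\bar d(P_{\mathbf A|G},G)\le\delta.$$

The second turns a divergence that is small per letter into an approximation in Total Variation.

**Proposition 4.** For finite alphabets $\mathcal A,\mathcal Y$ and $\eta>0$, there is a $\gamma>0$ such that the following holds for all large $n$. For every PMF $\alpha$ on $\mathcal A^n$ and every channel $N$ from $\mathcal A^n$ to $\mathcal Y^n$, there is a family $\mathcal F_\alpha$ of at most $\exp(e^{\eta n})$ PMFs on $\mathcal Y^n$ with this property: whenever $\nu\ll\alpha$ and $(\mathbf A,\mathbf Y)\sim\nu\times N$, some finite-valued $V$ satisfies

$$I(V;\mathbf A|\mathbf Y)+I(V;\mathbf Y|\mathbf A)\le\eta n+2D(\nu\|\alpha),\qquad \mathbb E\,d(P_{\mathbf Y|V},\mathcal F_\alpha)\le\eta+\frac{D(\nu\|\alpha)}{\gamma n}.$$

The propositions are proved in Appendices A and B.

*Proof of Theorem 2.* Let $\mathcal A$ be the disjoint union of $\mathcal X$ and $\mathcal Y$. Independently for each $i$, set $A_i=X_i$ with probability $u$, and $A_i=Y_i$ otherwise. Then $\mathbf X-\mathbf A-\mathbf Y$ is a Markov chain, and the channel $N$ from $\mathbf A$ to $\mathbf Y$ does not depend on $Q$. Choose $u\in(0,1)$ so small that $H(\mathbf A|\mathbf Y)\le\eta n/2$ for every $Q$. We shall generate $V$ from $(\mathbf A,\mathbf Y)$, so that

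$$I(V;\mathbf X|\mathbf Y)\le H(\mathbf A|\mathbf Y)\le\eta n/2.\tag2$$

We first show that there is a constant $c$, depending only on $W,u,\eta$, such that every $V$ satisfies

$$I(V;\mathbf Y|\mathbf X)\le\eta n/4+c\,\big[I(V;\mathbf A|\mathbf X,\mathbf Y)+I(V;\mathbf Y|\mathbf X,\mathbf A)\big].\tag3$$

Let $P_x$ be the law of $(A_1,Y_1)$ given $X_1=x$. Its support is a connected bipartite graph. For $\beta\ll P_x$, consider

$$\Theta(\beta)=2D(\beta\|P_x)-D(\beta_A\|P_{x,A})-D(\beta_Y\|P_{x,Y}).$$

This is a sum of two conditional divergences. It vanishes only if $\beta/P_x$ is both a function of $a$ alone and a function of $y$ alone, and by connectedness only if $\beta=P_x$. By compactness, $D(\beta\|P_x)\le\eta/4+c\,\Theta(\beta)$ for some $c$. Averaging over the values of $\mathbf X$ and $S_i=(V,A^{i-1},Y^{i-1})$ gives

$$I(S_i;A_i,Y_i|\mathbf X)\le\eta/4+c\,\big[I(S_i;A_i|\mathbf X,Y_i)+I(S_i;Y_i|\mathbf X,A_i)\big].$$

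The pairs $(A_i,Y_i)$ are independent given $\mathbf X$. Hence the left-hand sides sum to $I(V;\mathbf A,\mathbf Y|\mathbf X)$, and the two terms on the right sum to at most the corresponding terms of (3). This proves (3).

Choose $\eta_1\le\eta/2$ with $c\eta_1\le\eta/8$, and let $\gamma$ be the constant of Proposition 4 for $\eta_1$. For a small $\delta$, take $G$ from Proposition 3, generated from $\mathbf A$ alone. Obtain $\tilde G$ from the PMF $G$ by replacing each letter, with probability $\delta$, by a uniform letter. Applying the Data-Processing inequality to an optimal $\bar d$-coupling gives

$$\mathbb E\,D(P_{\mathbf A|G}\|\tilde G)\le n\psi(\delta),\qquad\text{where }\psi(\delta)=\delta\log\frac{|\mathcal A|}\delta-\log(1-\delta).$$

Conditionally on $G$, apply Proposition 4 with $\alpha=\tilde G$ and $\nu=P_{\mathbf A|G}$ to obtain $V'$. Put $V=(G,V')$ and $\mathcal F=\bigcup_{G\in\mathcal G}\mathcal F_{\tilde G}$. The bracket in (3) is at most

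$$I(G;\mathbf A|\mathbf X)+I(V';\mathbf A|\mathbf Y,G)+I(V';\mathbf Y|\mathbf A,G)\le n\big(\delta+\eta_1+2\psi(\delta)\big).$$

Moreover, $\mathbb E\,d(P_{\mathbf Y|V},\mathcal F)\le\eta_1+\psi(\delta)/\gamma$ and $\log|\mathcal F|\le n^{c_0}+e^{\eta_1n}$. For small $\delta$ and large $n$, the theorem follows from (2) and (3). ∎

A *$\lambda$-code* for $W$ consists of PMFs $Q_m$ on $\mathcal X^n$ and sets $\mathcal D_m\subseteq\mathcal Y^n$, for $m\in\mathcal M$, such that

$$(Q_mW^n)(\mathcal D_m)\ge1-\lambda,\qquad (Q_mW^n)(\mathcal D_{m'})\le\lambda\quad\text{for } m'\ne m.$$

The next lemma shows that such a code carries common randomness at its ID rate, given the message.

**Lemma 5.** For all $R,\epsilon>0$ there is a $\lambda>0$ such that the following holds for all large $n$. Consider a $\lambda$-code with $\log\log|\mathcal M|\ge nR$. Let $M$ be uniform over $\mathcal M$, and let $\mathbf X\sim Q_M$. Then there is a finite-valued $V$ such that $(M,V)-\mathbf X-\mathbf Y$ is a Markov chain and

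$$I(V;\mathbf Y|M)\ge n(R-\epsilon),\qquad I(V;\mathbf X|M,\mathbf Y)\le\epsilon n.$$

*Proof.* Fix a small $p>0$ and some $\eta\le p/8$. Put $r=\lceil4/p\rceil$ and $\lambda=p/(4r)$. Theorem 2 provides a family $\mathcal F$ and, for each $Q_m$, a variable $V_m$. Call $m$ *poor* if

$$\Pr[\imath(V_m;\mathbf Y)\le n(R-p)]\ge p.$$

Let $L=\lceil e^{n(R-p/2)}\rceil$. For a poor $m$, apply Proposition 1(b) and replace each sampled conditional law by its nearest member of $\mathcal F$. This yields a list of $L$ members of $\mathcal F$ whose average $\bar F$ satisfies

$$d(Q_mW^n,\bar F)\le1-p+\eta+\tfrac12e^{-np/4}\le1-3p/4.$$

Suppose that $r$ poor messages $m_1,\dots,m_r$ had the same list. The sets $\mathcal E_j=\mathcal D_{m_j}\setminus\bigcup_{l\ne j}\mathcal D_{m_l}$ are disjoint, and $(Q_{m_j}W^n)(\mathcal E_j)\ge1-p/4$. Hence $\bar F(\mathcal E_j)\ge p/2$ for each $j$, which is impossible because $rp/2>1$.

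There are thus at most $r|\mathcal F|^L\le r\exp(2e^{n(R-3p/8)})$ poor messages, a vanishing fraction of $\mathcal M$. The negative part of an information density has mean at most one. Every message that is not poor therefore satisfies

$$I(V_m;\mathbf Y)\ge(1-p)\,n(R-p)-1.$$

It remains to enforce the Markov chain. Keep the law of $(V_m,\mathbf X)$, and let $\mathbf Y'$ be a fresh channel output for $\mathbf X$. We have $I(V_m;\mathbf Y|\mathbf X)\le\eta n$. By Proposition 1(c), applied given $(V_m,\mathbf X)$, we can couple $\mathbf Y$ and $\mathbf Y'$ so that they differ in an expected fraction at most $\sqrt{\eta/2}$ of their letters. By Fano's inequality, $H(\mathbf Y|\mathbf Y')\le\eta'n$, where $\eta'\to0$ as $\eta\to0$. Consequently $I(V_m;\mathbf Y')\ge I(V_m;\mathbf Y)-\eta'n$, and

$$I(V_m;\mathbf X|\mathbf Y')=I(V_m;\mathbf X)-I(V_m;\mathbf Y')\le I(V_m;\mathbf X|\mathbf Y)+\eta'n\le(\eta+\eta')n.$$

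Set $V=V_M$, and take $p$ and $\eta$ small. ∎

## 3 Identification via the $K$-Receiver BC

Consider a BC with input alphabet $\mathcal X$ and marginal channels $W_1,\dots,W_K$. We assume that their capacities $C_k$ are positive, since a receiver of capacity zero has ID rate zero and can be deleted. The following is the definition of [8], for general $K$.

**Definition 6.** An ID code assigns a PMF on $\mathcal X^n$ to each message-tuple in $\mathcal M_1\times\dots\times\mathcal M_K$, and a set $\mathcal D_{k,m}\subseteq\mathcal Y_k^n$ to each $k$ and $m\in\mathcal M_k$. Let $Q_{k,m}$ be the average of these PMFs over the tuples whose $k$-th entry is $m$. The code has error $\lambda$ if, for each $k$, the pairs $(Q_{k,m},\mathcal D_{k,m})$ form a $\lambda$-code for $W_k$.

A tuple $\mathbf R$ is *achievable* if, for every $\lambda>0$ and all large $n$, there is a code of error $\lambda$ with $\log\log|\mathcal M_k|\ge nR_k$ when $R_k>0$ and $|\mathcal M_k|=1$ when $R_k=0$. The *ID capacity region* $\mathcal C$ is the closure of the set of achievable tuples.

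**Definition 7.** A *configuration* of length $\ell$ consists of finite-valued $U_1,\dots,U_K$ and an input $\mathbf X\in\mathcal X^\ell$, with any joint law. The outputs $\mathbf Y_k$ are produced from $\mathbf X$ by the channel. The *surplus* of a set $T$ is

$$\Delta(T)=H(U_T)-\sum_{k\in T}H(U_k|\mathbf Y_k)=\sum_{k\in T}I(U_k;\mathbf Y_k)-\Big[\sum_{k\in T}H(U_k)-H(U_T)\Big].\tag4$$

Our main result is the following.

**Theorem 8.** The ID capacity region $\mathcal C$ is the closure of the set of $\mathbf R\ge0$ for which some configuration, of some length $\ell$, satisfies

$$\ell R_k\le I(U_k;\mathbf Y_k)\quad\text{for all }k,\qquad\Delta(T)\ge0\quad\text{for all }T.\tag5$$

It is convenient to allow small violations of (5). Call $\mathbf R\ge0$ *approachable* if some sequence of configurations satisfies $I(U_k;\mathbf Y_k)\ge\ell R_k-o(\ell)$ and $\Delta(T)\ge-o(\ell)$ for all $k$ and $T$.

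**Lemma 9.** The region of Theorem 8 is convex and equals the set of approachable tuples. It is unchanged if we require $\Delta(T)>0$ for all $T$.

*Proof.* Concatenating independent configurations adds their lengths, their mutual informations, and their surpluses. This gives convexity. The set of approachable tuples is closed and contains every tuple satisfying (5).

For the reverse inclusion, consider the length-one configuration in which $U_k=X$ achieves $C_k$ and the other auxiliaries are constant. It has $\Delta(T)=C_k\mathbf 1\{k\in T\}$. Suppose a given configuration has $\Delta(T)\ge-\epsilon\ell$ for all $T$. Concatenate many copies of it with a fraction $O(\epsilon)$ of these length-one configurations, for each $k$. All surpluses become positive, and the rates shrink by a factor of at most $1+O(\epsilon)$. ∎

### 3.1 The Direct Part of Theorem 8

Fix a configuration with positive surpluses, and rates $0<R_k<I(U_k;\mathbf Y_k)/\ell$. By Lemma 9 it suffices to achieve such rates. Treating $\ell$ letters as one, we may assume that $\ell=1$. Choose $\rho_k$ and $\tilde R_k$ with

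$$\rho_k>H(U_k|Y_k),\qquad\sum_{k\in T}\rho_k<H(U_T),\qquad R_k<\tilde R_k<H(U_k)-\rho_k.$$

**Code Generation:** Let $P$ be the law of $n$ IID copies of the configuration. By Proposition 1(d), there are bin indices $J_k\in\mathcal J_k$ of $\mathbf U_k$, of rates $\rho_k$, and decoders $\psi_k$ with two properties. The tuple $(J_1,\dots,J_K)$ is asymptotically uniform in Total Variation, and $\psi_k(J_k,\mathbf Y_k)=\mathbf U_k$ with probability tending to one. We call $J_k$ the *key* of Receiver $k$.

Let $\tilde P$ be the law under which the keys are exactly uniform and independent, while the other variables keep their conditional law given the keys. Where that law is undefined, use an arbitrary fixed input. Then $d(P,\tilde P)\to0$.

Call a pair $(j,\mathbf u)$ *heavy* if $\tilde P[\mathbf U_k=\mathbf u\,|\,J_k=j]>e^{-n\tilde R_k}$. There are at most $|\mathcal J_k|e^{n\tilde R_k}$ heavy pairs. Since $\rho_k+\tilde R_k<H(U_k)$, their probability vanishes under $P$, and hence under $\tilde P$.

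Let $E_k$ be the event that $(J_k,\mathbf U_k)$ is heavy or that $\psi_k$ errs. Then $\tilde P(E_k)\le\epsilon_n^2$ for some $\epsilon_n\to0$. The set $\mathcal J_k^*$ of keys with $\tilde P(E_k|J_k=j)\le\epsilon_n$ thus contains at least a fraction $1-\epsilon_n$ of $\mathcal J_k$.

A message for Receiver $k$ is a pair $m=(j,i)$ with $j\in\mathcal J_k^*$ and $1\le i\le\lceil\exp(e^{nR_k})\rceil$. Fix an integer $q$. Give each message an independent, uniformly random *tag function* $\tau_m:\mathcal U_k^n\to[q]$.

**Encoding:** Given $m_1,\dots,m_K$, the encoder draws $(\mathbf U_1,\dots,\mathbf U_K,\mathbf X)$ from $\tilde P$ conditioned on their keys, and sends $\mathbf X$. It then transmits the tags $\tau_{m_k}(\mathbf U_k)$ one after another, each with error probability at most $1/q$. This takes a number of channel uses that does not depend on $n$.

**Decoding:** Receiver $k$ accepts the candidate $m'=(j',i')$ if the tag it received equals $\tau_{m'}(\psi_k(j',\mathbf Y_k))$.

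**Analysis of the Probabilities of Missed and Wrong Identification:** Fix $m=(j,i)\in\mathcal M_k$, and let the other messages be uniform. The law of $(\mathbf U_k,\mathbf Y_k)$ is then at most $(1-\epsilon_n)^{-K}\le2$ times its law under $\tilde P(\cdot|J_k=j)$. The probability of missed identification is therefore at most $2\epsilon_n+1/q$.

For $m'\ne m$, the probability of wrong identification is at most $2\epsilon_n+1/q+2\Sigma$, where

$$\Sigma=\sum_{\mathbf u:\,(j,\mathbf u)\text{ not heavy}}\tilde P(\mathbf u|j)\ \tilde P\big[\tau_{m'}(\psi_k(j',\mathbf Y_k))=\tau_m(\mathbf u)\,\big|\,\mathbf u,j\big].$$

Given $\tau_{m'}$, the summands are independent, their means sum to at most $1/q$, and their squared ranges sum to at most $e^{-n\tilde R_k}$. By Proposition 1(a), $\Sigma>2/q$ has probability at most $\exp(-2q^{-2}e^{n\tilde R_k})$. Since $\tilde R_k>R_k$, a union bound over $k,m,m'$ shows that some choice of tag functions has error at most $2\epsilon_n+5/q$. As $q$ is arbitrary, the direct part follows. ∎

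### 3.2 The Converse Part of Theorem 8

Let $\mathbf R$ be achievable, and fix $\epsilon>0$. Take a code of sufficiently small error and sufficiently large blocklength $n$. Let $M_1,\dots,M_K$ be independent and uniform, and let $\mathbf X$ be the transmitted sequence.

For each $k$ with $R_k>0$, apply Lemma 5 to the $k$-th marginal code. Generate the resulting $V_k$ from $(M_k,\mathbf X)$, conditionally independently of everything else. If $R_k=0$, let $V_k$ be constant. Put $U_k=(M_k,V_k)$. Then

$$I(U_k;\mathbf Y_k)\ge I(V_k;\mathbf Y_k|M_k)\ge n(R_k-\epsilon).$$

Moreover,

$$\begin{aligned}\sum_{k\in T}H(U_k|\mathbf Y_k)&\le\sum_{k\in T}\big[H(M_k)+H(V_k|M_k,\mathbf Y_k)\big]\\&\overset{(a)}\le\sum_{k\in T}\big[H(M_k)+H(V_k|M_k,\mathbf X)\big]+K\epsilon n\\&\overset{(b)}=H(M_T)+H(V_T|M_T,\mathbf X)+K\epsilon n\\&\le H(U_T)+K\epsilon n,\end{aligned}$$

where $(a)$ holds by Lemma 5, and $(b)$ holds because the messages are independent and the $V_k$ were generated independently. Thus $\mathbf R$ is approachable, and Lemma 9 completes the proof. ∎

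## 4 Evaluating the Capacity Region

We begin with two lemmas. The first expresses the pool construction of [8] as a configuration.

**Lemma 10.** Fix a PMF $P$ on $\mathcal X$, a rate $\rho\ge0$, and a set $S\subseteq[K]$. Put $I_k=I(P,W_k)$. There are configurations with

$$\tfrac1\ell I(U_k;\mathbf Y_k)\ge\mathbf 1\{k\in S\}\min(\rho,I_k)-o(1),\qquad\tfrac1\ell\Delta(T)\ge\delta_{\rho,S}(T)-o(1),$$

where

$$\delta_{\rho,S}(T)=\rho\,\mathbf 1\{S\cap T\ne\emptyset\}-\sum_{k\in S\cap T}(\rho-I_k)^+.\tag6$$

*Proof.* Draw a rate-$\rho$ codebook IID $P$, and let $U$ be the uniform index of the transmitted codeword. Set $U_k=U$ for $k\in S$, and let $U_k$ be constant otherwise. For each $k$, split the codebook into subcodes of rate slightly below $\min(\rho,I_k)$. By the random-coding theorem, some codebook lets every receiver decode $U$ when it is told the subcode. Hence $H(U|\mathbf Y_k)\le\ell(\rho-I_k)^++o(\ell)$. ∎

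For $K=2$, the choice $S=\{1,2\}$ and $\rho=\max(I_1,I_2)$ recovers the region (1) of [8].

**Lemma 11.** If the rows of $W_k$ are distinct and $I(\mathbf X;\mathbf Y_k|U_k)=o(\ell)$, then $H(\mathbf X|U_k)=o(\ell)$.

*Proof.* Here $I(P,W_k)=0$ only for point masses $P$. By compactness, for each $\epsilon>0$ there is a $c$ with $H(P)\le\epsilon+cI(P,W_k)$ for all $P$. Therefore

$$H(\mathbf X|U_k)\le\sum_iH(X_i|U_k,Y_k^{i-1})\le\epsilon\ell+c\,I(\mathbf X;\mathbf Y_k|U_k).\qquad∎$$

We shall also use the following consequences of $I(U;U'|Z)\ge0$:

$$I(U;U')\ \ge\ I(U;Z)+I(U';Z)-I(U,U';Z)\ \ge\ H(Z)-H(Z|U)-H(Z|U').\tag7$$

### 4.1 When the Rates Do Not Compete

A point of $\mathcal R_{\rm ob}$ is *maximal* if no other point of $\mathcal R_{\rm ob}$ is at least as large in every coordinate.

**Theorem 12.** Suppose that each marginal channel has distinct rows. A maximal point $\mathbf R$ of $\mathcal R_{\rm ob}$ lies in $\mathcal C$ if, and only if,

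$$(K-1)\max_kR_k\le\sum_kR_k.\tag8$$

For $K=3$, the sufficiency of (8) is due to [8].

*Proof.* If (8) holds, apply Lemma 10 with $S=[K]$, with $\rho=\max_kR_k$, and with a PMF $P$ for which $R_k=I(P,W_k)$ for all $k$.

Conversely, let $\mathbf R$ be approachable. Let $\bar P$ be the average of the marginals of $\mathbf X$. Then

$$I(U_k;\mathbf Y_k)\le I(\mathbf X;\mathbf Y_k)\le\ell I(\bar P,W_k).$$

Along a subsequence $\bar P$ converges, and maximality forces $I(\bar P,W_k)\to R_k$ for every $k$. Hence $I(\mathbf X;\mathbf Y_k|U_k)=o(\ell)$, and Lemma 11 gives $H(\mathbf X|U_k)=o(\ell)$. By (4) and (7),

$$\ell\sum_kR_k\ge\sum_{k\ge2}I(U_k;U^{k-1})-o(\ell)\ge(K-1)H(\mathbf X)-o(\ell).$$

Since $H(\mathbf X)\ge\ell\max_kR_k-o(\ell)$, this proves (8). ∎

For example, $K$ binary symmetric marginal channels can all be used at their capacities exactly when $\sum_k(C_{\max}-C_k)\le C_{\max}$.

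### 4.2 The Erasure BC

Let the input be binary, and let Receiver $k$ see it with probability $c_k\in(0,1]$ and an erasure otherwise. Define $\delta_{\rho,S}$ by (6) with $I_k=c_k$.

**Theorem 13.** The ID capacity region of the erasure BC is the set of $\mathbf R\ge0$ for which some random pair $(\rho,S)$, with $\rho\in[0,1]$ and $S\subseteq[K]$, satisfies

$$R_k\le\mathbb E\big[\mathbf 1\{k\in S\}\min(\rho,c_k)\big]\quad\text{for all }k,\qquad\mathbb E\,\delta_{\rho,S}(T)\ge0\quad\text{for all }T.$$

These functions are piecewise linear in $\rho$. We may therefore restrict $\rho$ to $\{0,c_1,\dots,c_K,1\}$, and the region is a polytope.

*Proof.* The direct part follows by concatenating the configurations of Lemma 10. For the converse, fix weights $\mu_k\ge0$, and let $v$ be the maximum of $\sum_k\mu_kR_k$ over the claimed region. We show that (5) implies $\sum_k\mu_kR_k\le v$.

*Duality.* By linear-programming duality there are $\lambda_T\ge0$ such that, for all $(\rho,S)$,

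$$\sum_{k\in S}\mu_k\min(\rho,c_k)+\sum_T\lambda_T\,\delta_{\rho,S}(T)\le v.$$

Fix $\epsilon>0$. Put $w_k=\epsilon+\sum_{T\ni k}\lambda_T$ and $a_k=\mu_k+w_k$. Since $\sum_{T:\,T\cap S\ne\emptyset}\lambda_T\ge\max_{k\in S}w_k-\epsilon$, every nonempty $S$ satisfies

$$\sum_{k\in S}\big[a_k\min(\rho,c_k)-w_k\rho\big]+\rho\max_{k\in S}w_k\le v+\epsilon.\tag9$$

Number the receivers so that $w_1\ge\dots\ge w_K$, and put $w_{K+1}=0$. Let $\phi_j(\rho)$ be the maximum of the left-hand side of (9) over nonempty $S\subseteq[j]$. With $\alpha_j=a_j\min(\rho,c_j)$, we have

$$\phi_1=\alpha_1,\qquad\phi_j=\max\{\alpha_j,\ \phi_{j-1},\ \phi_{j-1}+\alpha_j-w_j\rho\}.\tag{10}$$

For a configuration satisfying (5), define

$$\Phi_j=\sum_{k\le j}\big[a_kI(U_k;\mathbf Y_k)-w_kI(U_k;U^{k-1})\big].$$

Adding the nonnegative terms $(w_j-w_{j+1})\Delta([j])$ to $\sum_k\mu_kI(U_k;\mathbf Y_k)$ gives $\Phi_K$. Hence $\ell\sum_k\mu_kR_k\le\Phi_K$.

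*An inequality for erasure channels.* Let $\mathbf Z_t$ show each letter of $\mathbf X$ with probability $t$. Put $g(t)=I(\mathbf X;\mathbf Z_t)$ and, for a given auxiliary $U$, put $f(t)=I(\mathbf X;\mathbf Z_t|U)$. Writing $\mathbf Z_t^{\setminus i}$ for all letters of $\mathbf Z_t$ but the $i$-th,

$$g'(t)=\sum_iH(X_i|\mathbf Z_t^{\setminus i}),\qquad f'(t)=\sum_iH(X_i|\mathbf Z_t^{\setminus i},U).$$

Both derivatives are nonincreasing, and $0\le f'\le g'\le\ell$. For $z\in[0,\ell]$, let $\rho(z)$ and $\sigma(z)$ be the lengths of the intervals $\{t:g'(t)>z\}$ and $\{t:f'(t)>z\}$. Then $\sigma\le\rho$, and

$$g(t)=\int_0^\ell\min(\rho(z),t)\,dz,\qquad f(t)=\int_0^\ell\min(\sigma(z),t)\,dz.$$

For $a\ge w>0$ and $c\le t$, the function $\chi(\rho)=a\min(\rho,c)-w\min(\rho,t)$ vanishes at zero, is nondecreasing up to $c$, and is nonincreasing thereafter. So $\chi(\rho)-\chi(\sigma)\le\chi(\rho)^+$ whenever $\sigma\le\rho$. Since $I(U;\mathbf Z_t)=g(t)-f(t)$,

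$$aI(U;\mathbf Z_c)-wI(U;\mathbf Z_t)\le\int_0^\ell\chi(\rho(z))^+\,dz.\tag{11}$$

*Merging the receivers.* We merge the receivers one at a time. Each step uses an auxiliary output, in the manner of Ozarow [17]. We claim that for each $j$ there are $b_j\ge w_j$, $t_j\in(0,1]$, and a function $e_j\ge0$ vanishing on $(t_j,1]$, such that

$$\phi_j(\rho)=b_j\min(\rho,t_j)+e_j(\rho),\qquad\Phi_j\le b_jI(U^j;\mathbf Z_{t_j})+\int_0^\ell e_j(\rho(z))\,dz.\tag{12}$$

For $j=1$, take $b_1=a_1$, $t_1=c_1$, and $e_1=0$. For $j>1$, set

$$b_j=w_j,\qquad t_j=\min\big\{1,\ \max(b_{j-1}t_{j-1},\,a_jc_j)/w_j\big\},$$

so that $t_j\ge\max(t_{j-1},c_j)$. With $\beta=b_{j-1}\min(\rho,t_{j-1})$ and $\omega=w_j\min(\rho,t_j)$, set

$$e_j=e_{j-1}+(\alpha_j-\omega)^++(\beta-\omega)^+.$$

Apply the first inequality of (7) to $I(U_j;U^{j-1})$ with $Z=\mathbf Z_{t_j}$. Then apply (11) to $U_j$ and to $U^{j-1}$. This proves the inequality in (12).

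For the identity in (12), there are two cases. If $\rho\le t_j$, then $\omega=w_j\rho\le\max(\alpha_j,\beta)$. If $\rho>t_j$, then $\omega=\max(\alpha_j,\beta)\le w_j\rho$ and $e_j(\rho)=0$. In both cases,

$$\omega+e_j=e_{j-1}+\max\{\alpha_j,\ \beta,\ \alpha_j+\beta-w_j\rho\}.$$

This agrees with (10) where $e_{j-1}=0$. Where $e_{j-1}>0$ we have $\rho\le t_{j-1}$, so $\beta\ge w_j\rho$. The first entry of each maximum is then redundant, and the two again agree. This proves the claim.

Finally, $I(U^K;\mathbf Z_t)\le g(t)$. So (12) and (9) give $\Phi_K\le\int_0^\ell\phi_K(\rho(z))\,dz\le\ell(v+\epsilon)$. Let $\epsilon\to0$. ∎

**Corollary 14.** For three receivers with $c_1\le c_2\le c_3$, the ID capacity region is given by $0\le R_k\le c_k$ and

$$\Big(\frac{c_3}{c_1}-1\Big)R_1+\Big(\frac{c_3}{c_2}-1\Big)R_2+R_3\le2c_3.\tag{13}$$

*Proof.* Lowering $\rho$ to $c_3$ changes no rate and decreases no $\delta_{\rho,S}(T)$, so assume $\rho\le c_3$. Put $r_k=\mathbf 1\{k\in S\}\min(\rho,c_k)$. For $k=1,2$,

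$$\rho+(c_3/c_k-1)r_k-\mathbf 1\{k\in S\}(\rho-c_k)^+\le c_3.$$

Summing over $k=1,2$ gives $\sum_{k\le2}(c_3/c_k-1)r_k+r_3+\delta_{\rho,S}(\{1,2\})\le2c_3$. Taking expectations yields (13).

If $c_1+c_2\ge c_3$, then $\rho=c_3$ and $S=[3]$ achieve the whole box. Otherwise (13) cuts one corner off the box and creates three vertices. The vertex $(c_1,c_2,c_1+c_2)$ is achieved by $\rho=c_1+c_2$ and $S=[3]$. The vertex $(c_1,\theta c_2,c_3)$, where $\theta=c_1/(c_3-c_2)$, is achieved by $\rho=c_3$, with $S=[3]$ with probability $\theta$ and $S=\{1,3\}$ otherwise. The third vertex is symmetric. ∎

### 4.3 Undecidability

Let $\overline{\Gamma_N^*}$ be the closure of the set of entropy vectors $(H(\xi_A))_{A\subseteq[N]}$ of $N$ finite-valued random variables. It is a convex cone. Yashfe [22, Theorem 1] proved that no algorithm decides, given $N$ and an integer vector, whether the vector lies in $\overline{\Gamma_N^*}$. We embed this cone in ID capacity regions, as Chan and Grant [9] did for network coding.

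**Theorem 15.** No algorithm decides, given $K$, a $K$-receiver BC with rational transition probabilities, and a rational tuple $\mathbf R$ in bits, whether $\mathbf R\in\mathcal C$.

*Proof.* Let $r$ be an integer-valued function on the subsets of $[N]$. We may assume that $r$ is a polymatroid rank function, since this is necessary for $r\in\overline{\Gamma_N^*}$ and can be checked. After deleting the elements of rank zero, we may also assume that $r(\{j\})>0$ for all $j$. Put $b=r([N])$.

For each nonempty $A\subseteq[N]$ and $j\in A$, let $t_{A,j}$ be the increase in $r$ caused by adding $j$, averaged over all orderings of $A$. These numbers are positive and rational, and by submodularity

$$\sum_{j\in A}t_{A,j}=r(A),\qquad\sum_{j\in B}t_{A,j}\ge r(A)-r(A\setminus B)\quad\text{for }B\subseteq A.\tag{14}$$

The channel input is $(X_1,\dots,X_N)$, with $X_j\in\{0,1\}^b$. All erasures are independent. The receivers and their target rates are as follows, where $A$ ranges over the nonempty subsets of $[N]$.

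- Receiver $A^+$ sees $X_A$. Its target is $r(A)$.
- Receiver $A^-$ sees each $X_j$, $j\in A$, with probability $t_{A,j}/b$. Its target is its capacity $r(A)$.
- Receivers $0$ and $0'$ see each $X_j$ with probability $t_{[N],j}/(2b)$. The target of each is its capacity $b/2$.

We show that the target tuple lies in $\mathcal C$ if, and only if, $r\in\overline{\Gamma_N^*}$.

Suppose that the target is approachable. Receiver $A^+$ forces $H(\mathbf X_A)\ge\ell r(A)-o(\ell)$. Receivers $A^-$, $0$ and $0'$ operate at capacity. Lemma 11, applied to the part of the input that each of them sees, shows that $H(\mathbf X_A|U_{A^-})$, $H(\mathbf X|U_0)$ and $H(\mathbf X|U_{0'})$ are all $o(\ell)$. For $T=\{0,0',A^-\}$, (4) and (7) now give

$$\ell\big(b+r(A)\big)\ge I(U_0;U_{0'})+I(U_{A^-};U_0,U_{0'})-o(\ell)\ge H(\mathbf X)+H(\mathbf X_A)-o(\ell).$$

Since $H(\mathbf X)\ge\ell b-o(\ell)$, we conclude that $H(\mathbf X_A)/\ell\to r(A)$ for all $A$. Hence $r\in\overline{\Gamma_N^*}$.

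Conversely, suppose that $|H(\xi_A)-r(A)|\le\epsilon$ for all $A$. Take $m$ IID copies of $\xi$, and let $\ell=\lceil(1+c\epsilon)m\rceil$, where $c>2/\min_{A,j}t_{A,j}$. Map each $\xi_j^m$ to $\mathbf X_j$ by an independent, uniformly random map. The symbols seen by Receiver $A^-$ form a random binning of $\xi_j^m$ with $\ell t_{A,j}+o(\ell)$ bits, with high probability. By (14) and Proposition 1(d), some choice of maps gives $H(\xi_A^m|\mathbf Y_{A^-})=o(m)$ for all $A$. The same then holds for $\mathbf Y_{A^+}$.

The symbols seen by Receiver $[N]^-$ can be split by fair coins into two parts, each distributed as $\mathbf Y_0$. By subadditivity of entropy, $I(\xi^m;\mathbf Y_0)\ge\frac12H(\xi^m)-o(m)$, and likewise for $0'$.

Take $U_{A^+}=U_{A^-}=\xi_A^m$ and $U_0=U_{0'}=\xi^m$. The total equivocation in (4) is at most $H(\xi^m)+o(m)$, and it is $o(m)$ unless $T$ contains $0$ or $0'$. So $\Delta(T)\ge-o(m)$ for every $T$. The rates are within $O(\epsilon)$ of the target, which is therefore approachable. ∎

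## 5 Summary

Under the average-error criterion, the ID capacity region of a BC with any number of receivers is the regularized region (5). The absence of a trade-off found by Bracher and Lapidoth is special to two receivers. With more receivers, the independent messages must share the entropy of the channel input. This gives the exact condition (8) and, on the erasure BC, a single-letter capacity region. For general channels, membership in the region is undecidable.

Our converse concerns vanishing error probabilities, and we have not proved a strong converse. The undecidability result lets the number of receivers grow. Whether every three-receiver BC admits a single-letter formula remains open.

## Appendix A: A Proof of Proposition 3

We add Gaussian noise to $\mathbf A$ and approximate the result by a density whose logarithm has a Lipschitz gradient. That density is stationary for a Markov chain whose steps are Lipschitz. The label $G$ will describe the law of the chain at a suitable time, given its starting point.

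We work on the torus $\mathbb T^n=(\mathbb R/\mathbb Z)^n$. Functions on it are viewed as periodic functions on $\mathbb R^n$, and differences of points are represented by shortest vectors. For a random point $\xi$, put $\xi_s=\xi+\sqrt s\,N$, where $N$ is standard Gaussian and independent of everything else. We write $h\le0$ for differential entropy, $J$ for Fisher information, and $d_2$ for the quadratic Wasserstein distance. A function is *$\Lambda$-smooth* if its gradient is $\Lambda$-Lipschitz.

We use the following standard facts [6, 13], in which $p_s$ is the density of $\xi_s$.

**(i)** The function $\log p_s+|\cdot|^2/(2s)$ is convex. The Fisher information $J(\xi_s)=2\frac d{ds}h(\xi_s)$ is nonincreasing in $s$ and at most $n/s$.

**(ii)** The flow of $\dot y=-\frac12\nabla\log p_s(y)$ carries $p_s$ to $p_{s'}$. In particular, $d_2(\xi_s,\xi_{s+2r})\le r\sqrt{J(\xi_s)}$.

**(iii)** If $\mathbb E|\zeta-\xi_s|^2\le w^2$, then $h(\zeta)\le-\mathbb E\log p_s(\zeta)$ and (i) give

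$$h(\zeta)-h(\xi_s)\le-\mathbb E\langle\nabla\log p_s(\xi_s),\zeta-\xi_s\rangle+\frac{w^2}{2s}\le w\sqrt{J(\xi_s)}+\frac{w^2}{2s}.$$

**(iv)** If $F$ is periodic, $F+|\cdot|^2/(2s)$ is convex, and $r\le s/2$, then $F^{[r]}(y)=\min_z\{F(z)+|y-z|^2/(2r)\}$ is $(1/r)$-smooth. The minimizer is $z=y-r\nabla F^{[r]}(y)$.

**(v)** A product of densities on the circle, all bounded between two positive constants, satisfies a logarithmic Sobolev inequality whose constant depends only on those bounds. Along the heat flow, the derivative of a relative entropy is $-\frac12$ times the relative Fisher information.

Place $\mathcal A$ at equally spaced points of the circle, and put $t_0=\delta/(81|\mathcal A|^2)$. Let $r\le t_0/4$ be a small parameter. Below, $C$ denotes constants that depend only on $t_0$.

**Step 1: The score is nearly Lipschitz.** By (i) and the pigeonhole principle, some $t\in[t_0,2t_0]$ satisfies

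$$J(\mathbf A_t)-J(\mathbf A_{t+2r})\le Crn.$$

Let $\xi=\mathbf A_t$, let $F$ be its log-density, and put $g=F^{[r]}$. Bounding $F$ from below at the minimizer in (iv) by means of (i) gives

$$\begin{aligned}g&\ge F-r\langle\nabla F,\nabla g\rangle+\Big(\frac r2-\frac{r^2}{2t}\Big)|\nabla g|^2\\&\ge F-\Big(\frac r2+\frac{r^2}t\Big)|\nabla F|^2+\frac r4|\nabla g-\nabla F|^2.\end{aligned}$$

For an upper bound, couple $\xi$ optimally with some $\zeta$ distributed as $\mathbf A_{t+2r}$. By (ii) and (i),

$$\mathbb Eg(\xi)\le\mathbb EF(\zeta)+\frac r2J(\xi)\le-h(\zeta)+\frac r2J(\xi)\le\mathbb EF(\xi)-rJ(\mathbf A_{t+2r})+\frac r2J(\xi).$$

Combining the two bounds,

$$\mathbb E|\nabla g(\xi)-\nabla F(\xi)|^2\le Crn.\tag{15}$$

**Step 2: A smooth model.** This step resembles the entropy-maximizing construction of dense models [21]. Put $\Lambda=10/r$. Let $f$ maximize $\mathbb Ef(\xi)-\log\int e^f$ over the $\Lambda$-smooth functions on $\mathbb T^n$. These form a convex set that is compact modulo constants. Normalize $f$ so that $\int e^f=1$, and let $\hat\xi$ have density $e^f$. By first-order optimality, every $\Lambda$-smooth $f'$ satisfies

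$$\mathbb Ef'(\xi)-\mathbb Ef'(\hat\xi)\le\mathbb Ef(\xi)-\mathbb Ef(\hat\xi)\le h(\hat\xi)-h(\xi)=:\theta.\tag{16}$$

In particular, $\theta\ge0$.

Let $w=d_2(\xi,\hat\xi)$. We first bound $w$ by $\theta$; the same comparison of distances appears in [7]. By Kantorovich duality, $w^2/2=\mathbb E\psi(\xi)-\mathbb E\varphi(\hat\xi)$ for some periodic $\psi$ and $\varphi(y)=\max_z\{\psi(z)-|y-z|^2/2\}$. By (iv), $\varphi^{[1/2]}$ is $2$-smooth. It also satisfies $\psi\le\varphi^{[1/2]}\le\varphi$. So (16), after scaling, gives

$$w^2\le4\theta/\Lambda.\tag{17}$$

Now couple $\xi$ and $\hat\xi$ optimally. Then

$$\begin{aligned}\theta&\overset{(a)}\le-\mathbb E\langle\nabla g(\xi),\hat\xi-\xi\rangle+w\sqrt{Crn}+\frac{w^2}{2t}\\&\overset{(b)}\le\mathbb Eg(\xi)-\mathbb Eg(\hat\xi)+w\sqrt{Crn}+\frac{w^2}r\\&\overset{(c)}\le\frac{5\theta}{r\Lambda}+w\sqrt{Crn},\end{aligned}$$

where $(a)$ holds by (iii) and (15); $(b)$ holds because $g$ is $(1/r)$-smooth and $r\le t$; and $(c)$ holds by (16) and (17). Since $r\Lambda=10$, we get $\theta\le2w\sqrt{Crn}$. With (17), this yields

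$$w\le Cr^{3/2}\sqrt n.\tag{18}$$

**Step 3: A Lipschitz Markov chain.** We use the reverse heat flow, as in [12]. Put $s=1/(2\Lambda)=r/20$. For $0<\sigma\le s$, let $\hat p_\sigma$ be the density of $\hat\xi_\sigma$. We have

$$\nabla^2\log\hat p_\sigma(y)=\sigma^{-2}\,\mathrm{Cov}_y-\sigma^{-1}\mathrm{Id},$$

where $\mathrm{Cov}_y$ is the covariance of the density on $\mathbb R^n$ proportional to $\exp(f(z)-|y-z|^2/2\sigma)$. This density is $(\sigma^{-1}-\Lambda)$-strongly log-concave. The Brascamp–Lieb inequality gives $\mathrm{Cov}_y\preceq(\sigma^{-1}-\Lambda)^{-1}\mathrm{Id}$, and hence $\nabla^2\log\hat p_\sigma\preceq2\Lambda\,\mathrm{Id}$.

The flow in (ii), run backward from time $s$ to time $\sigma$, is therefore Lipschitz with constant $e^{\Lambda s}\le2$. Letting $\sigma\to0$ along a subsequence, we obtain a $2$-Lipschitz map $\Psi$ on $\mathbb T^n$ that carries the law of $\hat\xi_s$ to that of $\hat\xi$.

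Let $\zeta^0$ have density $e^f$. With independent standard Gaussians $N^j$, define the stationary chain

$$\zeta^{j+1}=\Psi(\zeta^j+\sqrt s\,N^j).$$

The information $I(\zeta^0;\zeta^j)$ is nonincreasing in $j$. For $j\ge1$ it is at most $n\kappa$, where $-\kappa$ is the entropy of a wrapped Gaussian of variance $s$. Put $L=\lceil\kappa r^{-3/2}\rceil$. Some $j\in[L]$ then satisfies $I(\zeta^0;\zeta^j)-I(\zeta^0;\zeta^{j+1})\le r^{3/2}n$.

Set $V=\zeta^0$, and identify $\hat\xi$ with $\zeta^j$. Generate $\xi$, $\mathbf A$ and $\mathbf X$ successively from $\hat\xi$, using the optimal coupling of Step 2. Then $\mathbf X-\mathbf A-\xi-\hat\xi-V$ is a Markov chain, and by the Data-Processing inequality

$$I(V;\hat\xi)-I(V;\hat\xi_s)\le r^{3/2}n.\tag{19}$$

**Step 4: The label is nearly determined by $\mathbf X$.** Use the same Gaussian in $\xi_s$ and $\hat\xi_s$. Since $\xi_s$ is distributed as $\mathbf A_{t+s}$, (iii) and (18) give

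$$h(\hat\xi_s)-h(\xi_s)\le Cr^{3/2}n.\tag{20}$$

Also $h(\xi_s)\le h(\xi)+Crn$ by (i), and $h(\xi)\le h(\hat\xi)$ by (16). Together with (19) and (20), these imply

$$\frac s2J(\hat\xi_s|V)\le h(\hat\xi_s|V)-h(\hat\xi|V)\le h(\hat\xi_s)-h(\hat\xi)+r^{3/2}n\le Crn.$$

Thus $J(\hat\xi_s|V)\le Cn$. Applying (iii) conditionally on $V$, and then the Cauchy–Schwarz inequality, we get

$$h(\xi_s|V)-h(\hat\xi_s|V)\le w\sqrt{Cn}+\frac{w^2}{2s}\le Cr^{3/2}n.\tag{21}$$

The sum of (20) and (21) is $I(V;\hat\xi_s)-I(V;\xi_s)\le Cr^{3/2}n$. Since $I(V;\xi)\le I(V;\hat\xi)$, it follows from (19) that

$$I(V;\xi|\mathbf X)-I(V;\xi_s|\mathbf X)=I(V;\xi|\xi_s,\mathbf X)\le I(V;\xi)-I(V;\xi_s)\le Cr^{3/2}n.$$

Given $\mathbf X$, each $\xi_\sigma$ with $0\le\sigma\le s$ has independent coordinates. Their densities are bounded above and below in terms of $t_0$. By (v), $I(V;\xi_s|\mathbf X)\le e^{-s/C}I(V;\xi|\mathbf X)$. Therefore

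$$I(V;\mathbf A|\mathbf X)\le I(V;\xi|\mathbf X)\le\frac Cs\,r^{3/2}n\le C\sqrt r\,n.$$

We now fix $r$ so small that this is at most $\delta n$ and that $w^2\le t_0n$. The choice depends only on $\delta$ and $|\mathcal A|$.

**Step 5: Counting.** Embed $\mathbb T^n$ in $\mathbb R^{2n}$ by $e(y)=(\cos2\pi y_i,\sin2\pi y_i)_{i\le n}$. Given $V$, the point $e(\hat\xi)$ is a function of the standard Gaussian vector $\mathbf N=(N^0,\dots,N^{L-1})\in\mathbb R^{Ln}$. This function has norm $\sqrt n$ and Lipschitz constant at most $B=2\pi\cdot2^{L+1}$. Truncating its Hermite expansion at degree $D=\lceil2B^2/t_0\rceil$ causes a squared $L^2$ error of at most $2nB^2/D\le t_0n$.

The $\mathbb R^{2n}$-valued polynomials of degree at most $D$ in $\mathbf N$ form a space of dimension at most $2n(Ln+1)^D$. Its ball of radius $\sqrt n$ in $L^2$ has a $\sqrt{t_0n}$-net with at most $\exp(n^{c_0})$ elements, for a constant $c_0$. For each $\Pi$ in the net, round $\Pi(\mathbf N)$ letter by letter to a nearest point of $e(\mathcal A)$. Let $\mathcal G$ consist of the laws of the resulting sequences.

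For each value of $V$, choose a net element $\Pi$ within $2\sqrt{t_0n}$ of $e(\hat\xi)$ in $L^2$, and let $G$ be the corresponding law. Since $G$ is a function of $V$, Step 4 gives $I(G;\mathbf A|\mathbf X)\le\delta n$. By the triangle inequality,

$$\big(\mathbb E|e(\mathbf A)-\Pi(\mathbf N)|^2\big)^{1/2}\le2\pi\sqrt{tn}+2\pi w+2\sqrt{t_0n}\le18\sqrt{t_0n}.$$

Each wrongly rounded letter contributes at least $4/|\mathcal A|^2$ to the squared distance. The expected fraction of such letters is thus at most $81|\mathcal A|^2t_0=\delta$. As $\mathbf N$ is independent of $V$, the rounded sequence has law $G$ given $G$. Hence $\mathbb E\,\bar d(P_{\mathbf A|G},G)\le\delta$. ∎

## Appendix B: A Proof of Proposition 4

We split the reference law into pieces whose conditional-expectation operators have few large singular values. The idea resembles the threshold-rank decomposition of graphs [4]. We obtain the pieces from the entropic form of hypercontractivity [16].

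Write $\pi=\alpha\times N$ and $\beta=\nu\times N$. Choose $\epsilon\in(0,\frac12)$ with $\epsilon\log(|\mathcal A||\mathcal Y|)\le\eta$, and put $p=2-\epsilon$.

**Step 1: The decomposition.** On the simplex of PMFs $\mu\ll\pi$, define

$$\Phi(\mu)=pH(\mu)-H(\mu_A)-H(\mu_Y),$$

where $\mu_A$ and $\mu_Y$ are the marginals. Choose a mixture $\pi=\sum_v\lambda_v\pi_v$, with positive weights, that maximizes $\sum_v\lambda_v\Phi(\pi_v)$. By Carathéodory's theorem, at most $(|\mathcal A||\mathcal Y|)^n+1$ terms are needed.

Since $\pi$ is in the relative interior of the simplex, the concave envelope of $\Phi$ has a supporting linear function $\mathsf L$ at $\pi$. Thus $\mathsf L\ge\Phi$, with equality at every $\pi_v$. On the face of PMFs $\mu\ll\pi_v$, the function $\mathsf L$ must be the tangent to $\Phi$ at $\pi_v$. So for these $\mu$,

$$0\le\mathsf L(\mu)-\Phi(\mu)=pD(\mu\|\pi_v)-D(\mu_A\|\pi_{v,A})-D(\mu_Y\|\pi_{v,Y}).\tag{22}$$

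Draw $(\mathbf A,\mathbf Y)\sim\beta$, and generate $V$ by the kernel $\lambda_v\pi_v(\mathbf a,\mathbf y)/\pi(\mathbf a,\mathbf y)$. Let $\beta_v$ be the conditional law given $V=v$. By the chain rule,

$$\mathbb E\,D(\beta_V\|\pi_V)\le D(\beta\|\pi)=D(\nu\|\alpha).\tag{23}$$

By (22) and (23), $\Phi(\beta)\le\mathsf L(\beta)=\mathbb E\,\mathsf L(\beta_V)\le\mathbb E\,\Phi(\beta_V)+2D(\nu\|\alpha)$. On the other hand,

$$\Phi(\beta)-\mathbb E\,\Phi(\beta_V)=I(V;\mathbf A|\mathbf Y)+I(V;\mathbf Y|\mathbf A)-\epsilon I(V;\mathbf A,\mathbf Y).$$

This proves the first inequality of the proposition.

**Step 2: Few large singular values.** Fix $v$, and take all norms under $\pi_v$. For $f,g\ge0$, apply (22) to $\mu\propto f(\mathbf a)g(\mathbf y)\pi_v(\mathbf a,\mathbf y)$. The Gibbs variational principle then gives

$$\mathbb E_{\pi_v}[f(\mathbf A)g(\mathbf Y)]\le\|f\|_p\|g\|_p.$$

Let $\mathsf T$ be the conditional expectation given $\mathbf Y$ under $\pi_v$, acting on functions of $\mathbf A$. Both $\mathsf T$ and its adjoint are contractions from $L^p$ to $L^{\tau p}$, where $\tau=1/(1-\epsilon)$. By Jensen's inequality they are also contractions from $L^q$ to $L^{\tau q}$ for every $q\ge p$. Hence $(\mathsf T^*\mathsf T)^s$ is a contraction from $L^2$ to $L^q$, where $q=2\tau^{2s}$.

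Choose $s\ge1$ so that $2q^{-1}\log|\mathcal A|\le\eta/4$, and put $\gamma=\eta/(16s)$. Let $E$ be the span of the eigenfunctions of $\mathsf T^*\mathsf T$ whose eigenvalues are at least $e^{-2\gamma n}$. Every $f\in E$ satisfies $\|f\|_q\le e^{2s\gamma n}\|f\|_2$.

Let $(f_i)$ be an orthonormal basis of $E$, and put $\kappa(\mathbf a)=\sum_if_i(\mathbf a)^2$. The choice $f=\sum_if_i(\mathbf a)f_i$ gives $\pi_{v,A}(\mathbf a)^{1/q}\kappa(\mathbf a)\le e^{2s\gamma n}\kappa(\mathbf a)^{1/2}$. Consequently,

$$\dim E=\sum_{\mathbf a}\pi_{v,A}(\mathbf a)\kappa(\mathbf a)\le e^{4s\gamma n}\sum_{\mathbf a}\pi_{v,A}(\mathbf a)^{1-2/q}\le e^{4s\gamma n}|\mathcal A|^{2n/q}\le e^{\eta n/2}.$$

**Step 3: The family.** Take an $e^{-\gamma n/2}$-net of the ball of radius $e^{\gamma n/2}$ in $E$, in the $L^2$ norm. It needs at most $(1+2e^{\gamma n})^{\dim E}$ elements. For each $v$ and each net element $f$, include in $\mathcal F_\alpha$ a PMF nearest in $\ell^1$ to the signed measure $(\mathsf Tf)\,\pi_{v,Y}$. This family does not depend on $\nu$, and it has at most $\exp(e^{\eta n})$ members for large $n$.

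The density $g=\beta_v/\pi_v$ is proportional to $\nu/\alpha$, so it is a function of $\mathbf a$ alone. Hence $\beta_{v,Y}=(\mathsf Tg)\,\pi_{v,Y}$. Put $g^\flat=g\,\mathbf 1\{g\le e^{\gamma n}\}$. Then

$$\|g-g^\flat\|_1\le\frac{D(\beta_v\|\pi_v)+1}{\gamma n},\qquad\|g^\flat\|_2\le e^{\gamma n/2}.$$

On $E^\perp$, the operator $\mathsf T$ has norm at most $e^{-\gamma n}$. So the net element $f$ nearest to the projection of $g^\flat$ on $E$ satisfies $\|\mathsf Tg^\flat-\mathsf Tf\|_1\le2e^{-\gamma n/2}$. Passing to the nearest PMF at most doubles the $\ell^1$ distance, and $d$ is half that distance. Therefore

$$d(\beta_{v,Y},\mathcal F_\alpha)\le\frac{D(\beta_v\|\pi_v)+1}{\gamma n}+2e^{-\gamma n/2}.$$

Averaging over $V$ and using (23) proves the second inequality of the proposition for large $n$. ∎
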